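\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A short proof of the Andrews-G\"ollnitz-Gordon\\[5pt] theorem for overpartitions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 6mm
\noindent{\bf Abstract.} In 2016, He, Ji, Wang and Zhao established an overpartition analogue of the Andrews-G\"ollnitz-Gordon theorem for all $k\geq i\geq 1$. Their proof passes through a multisum, which is evaluated by Bailey pairs and interpreted by a sequence of bijections on marked overpartitions. We give a direct proof. Deleting the smallest parts of an overpartition leads to a recurrence. A bilateral series satisfies the same recurrence, because its summand changes sign under a reflection of the index. Jacobi's triple product identity is the only result quoted. As a supplement, we recover the multisum from the bilateral series.

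\section{Introduction}

This note is concerned with an overpartition version of the following theorem of Andrews \cite{Andrews-1967}, which dates from 1967 and contains the G\"ollnitz-Gordon identities as the case $k=2$. We write $f_j$ for the multiplicity of the part $j$.

\begin{thm}[Andrews-G\"ollnitz-Gordon]\label{AGG}
Let $k\geq i\geq1$. The partitions of $n$ with $f_1+f_2\leq i-1$, with no repeated odd part, and with $f_{2j}+f_{2j+1}+f_{2j+2}\leq k-1$ for all $j\geq1$, are equinumerous with the partitions of $n$ having no part congruent to $2$ modulo $4$ or to $0,\pm(2i-1)$ modulo $4k$.
\end{thm}

In an overpartition, one copy of each part size may carry an overline. We then let $f_j$ count the non-overlined copies of $j$, and $f_{\overline{j}}\in\{0,1\}$ the overlined ones. In 2004, Lovejoy \cite{Lovejoy-2004} found an overpartition analogue of Theorem \ref{AGG} for $i=k$. An analogue for every $i$ is the main result of He, Ji, Wang and Zhao \cite[Theorem 1.7]{HJWZ}.

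\begin{thm}[He-Ji-Wang-Zhao]\label{main}
Let $k\geq i\geq1$, and let $O_{k,i}(n)$ count the overpartitions of $n$ in which
\begin{itemize}
\item[{\rm(1)}] $f_{\overline{1}}+f_2\leq i-1${\rm;}
\item[{\rm(2)}] $f_{\overline{2j}}+f_{2j}+f_{\overline{2j+1}}+f_{2j+2}\leq k-1$ for all $j\geq1${\rm;}
\item[{\rm(3)}] $f_{2j+1}\geq1$ implies $f_{2j+2}\leq k-2$, for all $j\geq0$.
\end{itemize}
If $i<k$, let $P_{k,i}(n)$ count the overpartitions of $n$ with no non-overlined part congruent to $0,\pm(2i-1)$ modulo $4k-2$. Let $P_{k,k}(n)$ count those with no part divisible by $2k-1$. Then $O_{k,i}(n)=P_{k,i}(n)$ for all $n\geq0$.
\end{thm}

All our series are formal Laurent series in $q$ over $\mathbb{Q}$. As usual,
\[
(a;q)_\infty=\prod_{j\geq0}(1-aq^j),\qquad (a;q)_n=\prod_{j=0}^{n-1}(1-aq^j),\qquad (a;q)_{-1}=\frac1{1-a/q},
\]
and a symbol with several arguments stands for the product of the individual symbols.

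Let $O_{k,i}(m,n)$ count those overpartitions enumerated by $O_{k,i}(n)$ that have $m$ parts. In \cite{HJWZ}, Theorem \ref{main} is deduced from the two identities below, which are Theorems 1.9 and 1.8 of that paper.

\begin{thm}[He-Ji-Wang-Zhao]\label{multi}
Let $k\geq i\geq1$ and put $N_k=0$. Then
\begin{equation}\label{multi-eq}
\begin{split}
\sum_{m,n\geq0}O_{k,i}(m,n)x^mq^n
&=\sum_{N_1\geq\cdots\geq N_{k-1}\geq0}(-q^{2-2N_1};q^2)_{N_1-1}(-q^{1-2N_1};q^2)_{N_1}(1+q^{2N_i})\\
&\qquad\times\frac{x^{N_1+\cdots+N_{k-1}}q^{2(N_1^2+\cdots+N_{k-1}^2+N_{i+1}+\cdots+N_{k-1})}}{(q^2;q^2)_{N_1-N_2}\cdots(q^2;q^2)_{N_{k-1}-N_k}},
\end{split}
\end{equation}
and at $x=1$ the multisum equals
\begin{equation}\label{product}
\frac{(-q;q)_\infty(q^{2i-1},q^{4k-2i-1},q^{4k-2};q^{4k-2})_\infty}{(q;q)_\infty}.
\end{equation}
\end{thm}

The second identity is obtained there from Bailey's lemma and a change of base. The first takes up most of the paper. It requires the G\"ollnitz-Gordon marking, two bijections defined case by case, and a formula of Kur\c{s}ung\"oz \cite{Kursungoz-2010}.

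We shall prove Theorem \ref{main} without the multisum. In its place we use a single sum. For $t\geq1$, put
\[
c_t=\frac{(-q;q)_\infty}{(q^2;q^2)_\infty(q^{2t-1};q^2)_\infty}.
\]

\begin{thm}\label{bilateral}
For $k\geq i\geq1$ and $t\geq1$,
\begin{equation}\label{bilateral-eq}
\sum_{m,n\geq0}O_{k,i}(m,n)q^{n+2(t-1)m}
=c_t\sum_{n\in\mathbb{Z}}(-1)^nq^{(2k-1)n^2+2(kt-i)n}\frac{(q^{2n+2};q^2)_{t-1}}{(-q^{2n+1};q)_{2t-2}}.
\end{equation}
\end{thm}

Theorem \ref{main} is the case $t=1$. Indeed, \eqref{bilateral-eq} then reads
\[
\sum_{n\geq0}O_{k,i}(n)q^n=\frac{(-q;q)_\infty}{(q;q)_\infty}\sum_{n\in\mathbb{Z}}(-1)^nq^{(2k-1)n^2+2(k-i)n},
\]
which equals \eqref{product} by Jacobi's triple product identity
\[
\sum_{n\in\mathbb{Z}}(-1)^nq^{an^2+bn}=(q^{a-b},q^{a+b},q^{2a};q^{2a})_\infty.
\]
The product \eqref{product} generates $P_{k,i}(n)$. This is immediate for $i<k$, and for $i=k$ it follows from $(y,y,y^2;y^2)_\infty=(y;y)_\infty/(-y;y)_\infty$ with $y=q^{2k-1}$.

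The plan of comparing two solutions of one recurrence is classical. Andrews \cite{Andrews-1966} proved Gordon's theorem in this way from the equations of Rogers and Selberg, and Chen, Sang and Shi \cite{CSS} did the same for its overpartition analogue. The closest work is that of Lovejoy and Mallet \cite{LM}. They interpreted the well-poised series $J_{2,k,i}$ of Andrews \cite{Andrews-1968} by conditions on overpartition pairs of the same type as (2) and (3), quoting Andrews' $q$-difference equations, and they recovered Lovejoy's theorem for $i=k$. Up to normalization, our series $S_t(r)$ below is a specialization of Andrews' companion series $H_{2,k,r}$, and the relations we prove for it are instances of his. Letting $x$ run only through powers of $q$ is a feature of the motivated proofs of Andrews and Baxter \cite{AB}, Lepowsky and Zhu \cite{LZ}, and Coulson et al.\ \cite{CKLMQRS}.

Such recurrences are usually verified by splitting a one-sided sum, shifting the index in one half and recombining; see, for instance, \cite[Section 2]{LZ} and \cite[Section 3]{LM}. We keep the sum bilateral. After one reflection of the index the recurrence holds term by term, and the same reflection accounts for condition (3).

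Section 2 proves Theorem \ref{bilateral}, and so finishes the proof of Theorem \ref{main}. Section 3, which is not needed for Theorem \ref{main}, derives Theorem \ref{multi} from Theorem \ref{bilateral}.

\section{Proof of Theorem \ref{bilateral}}

Fix $k\geq1$. We consider the following conditions on power series $X_t(r)$, where $t\geq1$ and $0\leq r\leq k$:
\begin{equation}\label{R0}
X_t(0)=0,\qquad X_t(r)\equiv1\pmod{q^{2t-1}}\quad(1\leq r\leq k),
\end{equation}
\begin{equation}\label{R1}
\begin{split}
X_t(r)-X_t(r-1)=\frac{q^{2t(r-1)}}{1-q^{2t-1}}\Big[&X_{t+1}(k-r+1)+(q^{2t}+q^{2t+1})X_{t+1}(k-r)\\
&+q^{4t+1}X_{t+1}(k-r-1)\Big]\qquad(1\leq r<k),
\end{split}
\end{equation}
\begin{equation}\label{R2}
X_t(k)-X_t(k-1)=q^{2t(k-1)}X_{t+1}(1).
\end{equation}

We exhibit two solutions. For $r\leq k$, let $A_t(r)$ be the generating function of the overpartitions that satisfy (2) and (3), have $f_{2t}\leq r-1$, and take their parts from the list
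\[
2t-1,\ \overline{2t},\ 2t,\ \overline{2t+1},\ 2t+1,\ \overline{2t+2},\ \ldots.
\]
In particular, $A_t(r)=0$ for $r\leq0$.

\begin{lem}\label{lem-A}
The series $A_t(r)$ satisfy \eqref{R0}--\eqref{R2}.
\end{lem}

For any integer $r$, let
\[
S_t(r)=\sum_{n\in\mathbb{Z}}w_t(n)q^{-2rn},\qquad\text{where}\quad
w_t(n)=c_t(-1)^nq^{2kn(n+t)-n^2}\frac{(q^{2n+2};q^2)_{t-1}}{(-q^{2n+1};q)_{2t-1}}.
\]
The sum converges formally, since the order of $w_t(n)$ in $q$ grows quadratically with $|n|$.

\begin{lem}\label{lem-S}
The series $S_t(r)$ satisfy \eqref{R0}--\eqref{R2}.
\end{lem}

Let us first see how the theorem follows from these lemmas.

\begin{proof}[\bf Proof of Theorem \ref{bilateral}]
Put $\Delta_t(r)=A_t(r)-S_t(r)$ for $0\leq r\leq k$. Since $\Delta_t(0)=0$ for all $t$, the relations \eqref{R1} and \eqref{R2} express each $\Delta_t(r)$ as a linear combination of $\Delta_{t+1}(1),\ldots,\Delta_{t+1}(k)$ with power series coefficients. By iteration, it is such a combination of $\Delta_T(1),\ldots,\Delta_T(k)$ for every $T>t$. These are divisible by $q^{2T-1}$, by \eqref{R0}. Hence $\Delta_t(r)=0$.

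Now add $2t-2$ to every part of an overpartition satisfying (1)--(3), and distinguish whether or not $\overline{2t-1}$ occurs in the result. As $f_{\overline1}$ enters only condition (1), the left-hand side of \eqref{bilateral-eq} equals
\[
A_t(i)+q^{2t-1}A_t(i-1)=S_t(i)+q^{2t-1}S_t(i-1)=\sum_{n\in\mathbb{Z}}w_t(n)q^{-2in}(1+q^{2n+2t-1}).
\]
Cancelling $1+q^{2n+2t-1}$ against the last factor in the denominator of $w_t(n)$ gives \eqref{bilateral-eq}.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem-A}]
All parts have size at least $2t-1$, which gives \eqref{R0}. For $1\leq r\leq k$, the difference $A_t(r)-A_t(r-1)$ counts the overpartitions with $f_{2t}=r-1$. Delete all their parts $2t-1$, $\overline{2t}$, $2t$ and $\overline{2t+1}$. The only condition linking the deleted parts to the others is
\[
f_{2t+2}\leq k-r-f_{\overline{2t}}-f_{\overline{2t+1}}.
\]
Thus, for given $f_{\overline{2t}},f_{\overline{2t+1}}\in\{0,1\}$, the remaining parts are counted by
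\[
A_{t+1}(k-r+1-f_{\overline{2t}}-f_{\overline{2t+1}}).
\]
If $r<k$, then (3) leaves $f_{2t-1}$ free, and we obtain \eqref{R1}. If $r=k$, then (3) forces $f_{2t-1}=0$ and (2) forces $f_{\overline{2t}}=f_{\overline{2t+1}}=0$, and we obtain \eqref{R2}.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem-S}]
We use two properties of the summand:
\begin{align}
(1-q^{2n+2t})\,w_t(n)&=\frac{(1+q^{2n+2t})(1+q^{2n+2t+1})}{1-q^{2t-1}}\,q^{-2kn}w_{t+1}(n),\label{step}\\[3pt]
w_t(-n-t)&=-w_t(n).\label{reflect}
\end{align}
The first is read off from the definition. For the second, put $z=q^{-(2n+t)}$. In each of the two finite products in $w_t(n)$, the exponents of $q$ are symmetric about $2n+t$, and the substitution $n\mapsto-n-t$ replaces the set of exponents by its negative. So it multiplies the numerator by $(-z)^{t-1}$ and the denominator by $z^{2t-1}$. It also multiplies $(-1)^nq^{2kn(n+t)-n^2}$ by $(-z)^t$, and \eqref{reflect} follows.

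Reflecting the index of summation, we find that
\begin{equation}\label{odd}
S_t(r)=-\sum_{n\in\mathbb{Z}}w_t(n)q^{2r(n+t)}=-q^{2rt}S_t(-r).
\end{equation}
In particular, $S_t(0)=0$. By \eqref{odd} and then \eqref{step},
\begin{align*}
S_t(r)-S_t(r-1)&=\sum_{n\in\mathbb{Z}}(1-q^{2n+2t})\,w_t(n)\,q^{2(r-1)(n+t)}\\
&=\frac{q^{2t(r-1)}}{1-q^{2t-1}}\sum_{n\in\mathbb{Z}}(1+q^{2n+2t})(1+q^{2n+2t+1})\,w_{t+1}(n)\,q^{-2(k-r+1)n}.
\end{align*}
Multiplying out the two binomials gives \eqref{R1} for every integer $r$. At $r=k$, the bracket in \eqref{R1} is, by \eqref{odd},
\[
S_{t+1}(1)+q^{4t+1}S_{t+1}(-1)=(1-q^{2t-1})S_{t+1}(1).
\]
This proves \eqref{R2}.

Finally, let $1\leq r\leq k$. The numerator of $w_t(n)$ vanishes for $-t<n<0$, so \eqref{reflect} gives
\[
S_t(r)=\sum_{n\geq0}w_t(n)q^{-2rn}\big(1-q^{2r(2n+t)}\big).
\]
The term $n=0$ is $(1-q^{2rt})(-q^{2t};q)_\infty/(q^{2t-1};q)_\infty\equiv1\pmod{q^{2t-1}}$. A term with $n\geq1$ has order $(2k-1)n^2+2(kt-r)n\geq2t-1$. This proves \eqref{R0}.
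\end{proof}

\section{Proof of Theorem \ref{multi}}

The evaluation at $x=1$ follows from \eqref{multi-eq} and Theorem \ref{main}, so only \eqref{multi-eq} remains. For $k=1$ both sides equal $1$, and we assume that $k\geq2$. The argument is a Bailey chain with linear factors inserted as in Bressoud, Ismail and Stanton \cite{BIS}, a device also used in \cite[Section 2]{HJWZ}. To retain the variable $x$, we run it in the shifted bilateral setting of Jouhet \cite{Jouhet}; see also Dousse, Jouhet and Konan \cite{DJK}.

Write $Q=q^2$ and $(a)_n=(a;Q)_n$, with $1/(Q)_n=0$ for $n<0$. We quote three standard summations \cite[Chapter 1]{GR}: the $q$-Gauss sum, its case $a=Q^{-L}$, $b\to\infty$, $c=Q^{d+1}$, and the finite $q$-binomial theorem with a shifted index. For integers $L,M,d\geq0$, they read
\begin{align}
\sum_{j\geq0}\frac{(a)_j(b)_j}{(Q)_j(c)_j}\Big(\frac{c}{ab}\Big)^j&=\frac{(c/a)_\infty(c/b)_\infty}{(c)_\infty(c/ab)_\infty},\label{gauss}\\
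\sum_{j=0}^{L}\frac{Q^{j(j+d)}}{(Q)_{L-j}(Q)_j(Q)_{j+d}}&=\frac1{(Q)_L(Q)_{L+d}},\label{durfee}\\
\sum_{n\in\mathbb{Z}}\frac{(-1)^nQ^{n(n-1)/2}z^n}{(Q)_{L-n}(Q)_{M+n}}&=\frac{(z)_L(Q/z)_M}{(Q)_{L+M}}.\label{binom}
\end{align}

Fix an integer $s\geq0$ and put $u_n=(-1)^nQ^{n(n+1)/2}(Q^{n+1})_s$. Then $u_n=0$ for $-s\leq n<0$. Moreover $u_{-n-s-1}=-u_n$, because $(Q^{-n-s})_s=(-1)^sQ^{-sn-s(s+1)/2}(Q^{n+1})_s$. For $N\geq0$ and integers $a,b$, define the finite sum
\[
E_N(a,b)=\sum_{n\in\mathbb{Z}}\frac{u_nQ^{an(n+s)+bn}}{(Q)_{N-n}(Q)_{N+n+s}}.
\]

\begin{lem}\label{lem-E}
For $N\geq0$,
\begin{align}
E_N(a,a)&=Q^NE_N(a,a-1),\label{E1}\\
E_N(a+1,b)&=\sum_{M=0}^N\frac{Q^{M(M+s)}}{(Q)_{N-M}}E_M(a,b),\label{E2}\\
E_N(0,0)&=E_N(0,-1)=\delta_{N,0}.\label{E3}
\end{align}
\end{lem}

\begin{proof}
The two sides of \eqref{E1} differ by
\[
\sum_{n\in\mathbb{Z}}\frac{u_nQ^{an(n+s+1)}}{(Q)_{N-n-1}(Q)_{N+n+s}},
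\]
which vanishes because the summand changes sign under $n\mapsto-n-s-1$.

For \eqref{E2}, it is enough to show that, whenever $u_n\neq0$,
\[
\sum_{M=0}^N\frac{Q^{M(M+s)}}{(Q)_{N-M}(Q)_{M-n}(Q)_{M+n+s}}=\frac{Q^{n(n+s)}}{(Q)_{N-n}(Q)_{N+n+s}}.
\]
Both sides are invariant under $n\mapsto-n-s$, so we may take $n\geq0$. Both vanish if $n>N$. Otherwise this is \eqref{durfee} with $j=M-n$, $L=N-n$ and $d=2n+s$.

Only $n=0$ contributes to $E_0(0,0)$, which therefore equals $1$. Let $N\geq1$. Expanding $(Q^{n+1})_s$ in powers of $Q^n$ writes $E_N(0,0)$ as a linear combination of the sums \eqref{binom} with $L=N$, $M=N+s$ and $z=Q,Q^2,\ldots,Q^{s+1}$. In each of them $(Q/z)_M=0$. Together with \eqref{E1} for $a=0$, this gives \eqref{E3}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{multi}]
It suffices to prove \eqref{multi-eq} at $x=Q^s$ for every $s\geq0$. For if the difference of the two sides is $\sum_m d_m(q)x^m$, then the first nonzero power series $d_m(q)$ would be divisible by every $Q^s$.

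Let $x=Q^s$ and $1\leq j\leq k+1$. Start from $E_N(0,0)$, or from $E_N(0,-1)$ if $j=k+1$, and apply \eqref{E2} $k-1$ times. If $j<k$, follow each of the first $k-j$ applications by \eqref{E1}. In view of \eqref{E3}, the outcome is
\[
E_{N_1}(k-1,k-j)=\sum_{N_2,\ldots,N_{k-1}\geq0}\frac{x^{N_2+\cdots+N_{k-1}}Q^{N_2^2+\cdots+N_{k-1}^2+N_j+\cdots+N_{k-1}}}{(Q)_{N_1-N_2}\cdots(Q)_{N_{k-1}-N_k}}.
\]
We use this for $j=i$ and $j=i+1$. Since
\[
(-q^{2-2N};q^2)_{N-1}(-q^{1-2N};q^2)_N\,q^{2N^2}=\tfrac12(-1;q)_{2N}\,q^N\qquad(N\geq0),
\]
the right-hand side of \eqref{multi-eq} becomes
\begin{equation}\label{swap}
\begin{split}
&\frac12\sum_{N\geq0}(-1;q)_{2N}\,q^{(2s+1)N}\big(E_N(k-1,k-i)+E_N(k-1,k-i-1)\big)\\
&\qquad=\sum_{n\in\mathbb{Z}}u_nQ^{(k-1)n(n+s)+(k-i-1)n}\,\frac{1+q^{2n}}2\sum_{N\geq0}\frac{(-1;q)_{2N}\,q^{(2s+1)N}}{(Q)_{N-n}(Q)_{N+n+s}}.
\end{split}
\end{equation}
Whenever $u_n\neq0$, the inner sum is
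\[
\sum_{N\geq0}\frac{(-1;q)_{2N}\,q^{(2s+1)N}}{(Q)_{N-n}(Q)_{N+n+s}}=\frac{2c_{s+1}\,q^{(2s+1)n}}{(-q^{2n};q)_{2s+1}}.
\]
Indeed, both sides are again invariant under $n\mapsto-n-s$, and for $n\geq0$ this is \eqref{gauss} with $j=N-n$, $a=-q^{2n}$, $b=-q^{2n+1}$ and $c=Q^{2n+s+1}$. Hence \eqref{swap} equals
\[
c_{s+1}\sum_{n\in\mathbb{Z}}(-1)^nq^{(2k-1)n^2+2(k(s+1)-i)n}\frac{(q^{2n+2};q^2)_s}{(-q^{2n+1};q)_{2s}}.
\]
By Theorem \ref{bilateral} with $t=s+1$, this is the left-hand side of \eqref{multi-eq} at $x=Q^s$.
\end{proof}

\end{document}
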